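# A short proof of algebraic integrability for traces of quantum group intertwiners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Styrkas proved that the weighted trace of an intertwiner $M_\lambda\to M_\lambda\otimes U$ for a quantum group is a joint eigenfunction of a commutative ring of matrix difference operators, indexed by quasi-invariant polynomials. We give a short proof, for every simple Lie algebra and every finite-dimensional module $U$. The eigenvalue equation is solved for the operator term by term, and one residue computation shows that no poles appear. No uniqueness theorem for Baker–Akhiezer functions is needed.

## 1. Introduction.

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_r$. Let $U$ be a finite-dimensional module over the quantum group $\mathcal U_q\mathfrak g$, with zero weight space $U[0]\neq0$. For a weight $\mu=\sum\mu_i\alpha_i$ put $X^\mu=X_1^{\mu_1}\cdots X_r^{\mu_r}$, and let $T_i$ be the substitution $X_i\mapsto qX_i$. We write $\mathfrak D_q^r(U[0])$ for the algebra of finite sums
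$$\sum_{m\in\mathbb Z^r}a_m(X)\,T_1^{m_1}\cdots T_r^{m_r},$$
where the $a_m$ are rational functions of $X$ over $\mathbb C(q)$ with values in $\operatorname{End}U[0]$.

Let $M_\lambda$ be the Verma module with highest weight vector $v_\lambda$. For generic $\lambda$, each $u\in U[0]$ determines an intertwiner $\Phi^u_\lambda:M_\lambda\to M_\lambda\otimes U$ such that $\Phi_\lambda^uv_\lambda$ has leading term $v_\lambda\otimes u$. The *trace function* is
$$\psi_\lambda=\sum_{\mu\ge0}A_\mu(\lambda)X^{\lambda-\mu},\qquad A_\mu(\lambda)u=\operatorname{Tr}\big|_{M_\lambda[\lambda-\mu]}\Phi^u_\lambda .\tag{1-1}$$
Here the trace is taken in the first tensor factor of the diagonal block. Thus $A_\mu(\lambda)\in\operatorname{End}U[0]$ and $A_0=1$.

A *$q$-polynomial* is a finite sum $c(\lambda)=\sum c_\eta q^{2\langle\lambda,\eta\rangle}$ over the weight lattice $\mathbf P$, with $c_\eta\in\mathbb C(q)$. Its *support* is $\{\eta: c_\eta\ne0\}$. Put $k_\alpha=\max\{n:U[n\alpha]\neq0\}$. Let $R(U)$ be the ring of $q$-polynomials such that, for every positive root $\alpha$,
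$$c\Big(\lambda+\frac{n\alpha}2\Big)\equiv c\Big(\lambda-\frac{n\alpha}2\Big)\mod\big(q^{2\langle\lambda,\alpha\rangle}-1\big),\qquad n=1,\dots,k_\alpha.\tag{1-2}$$
We prove the main theorem of Etingof and Styrkas [ES2, Theorem 1.2], where $\psi_\lambda$ is called $\tilde\psi_\lambda$.

**Theorem 1.1.** *For every $c\in R(U)$ there is a unique $D_c\in\mathfrak D_q^r(U[0])$ such that*
$$D_c\psi_\lambda=c(\lambda+\rho)\psi_\lambda\tag{1-3}$$
*for generic $\lambda$. The map $c\mapsto D_c$ is an injective ring homomorphism. Every Weyl group invariant $q$-polynomial lies in $R(U)$, and for such $c$ the operator $D_c$ is the one constructed in* [EK].

For $\mathfrak g=\mathfrak{sl}_N$ and $U=S^{kN}\mathbb C^N$, the operators of [EK] are conjugate to the Macdonald operators with $t=q^{k+1}$. In this case the theorem is their algebraic integrability.

**Remark.** In [ES2], condition (1-2) is stated as an equality on the hyperplane $\langle\lambda,\alpha\rangle=0$, and is then used in the form (1-2) (see the proof of Lemma 4.2 there). The two forms are equivalent when $\alpha$ is primitive in $\mathbf P$. This holds for all roots except the long roots of $C_r$, $r\geq 1$. They are equivalent in every type when the support of $c$ lies in one coset of the root lattice. In the remaining case (1-2) is the correct reading, and it is also the convention of [Ch]. The Appendix shows that the hyperplane form would make the theorem false for $\mathfrak{sl}_2$.

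The proof in [ES2] follows the scheme of Chalykh and Veselov [CV], as does its classical predecessor [ES1]. The poles of $\psi_\lambda$ are found from the inverse Shapovalov form and the Jantzen filtration. They are cleared to give a Baker–Akhiezer function, which is then shown to be determined by its resonance relations. This uniqueness theorem rests on an asymptotic Vandermonde determinant and a combinatorial lemma about subsets of the root lattice. Finally $D_c$ is produced by a division algorithm. Chalykh [Ch] treats the scalar Macdonald operators of all root systems, also by way of a uniqueness theorem.

We keep the poles and regard (1-3) as a triangular system for the coefficients of $D_c$, expanded in powers of $X^{-1}$. The residue of $\psi_\lambda$ at a pole is again a trace function. Hence the residue of each equation of the system reduces to an earlier equation, and the solution has no poles (Lemma 4.1). This replaces both the uniqueness theorem and the division algorithm. All the information we need about the poles comes from one recursion (Proposition 2.2). The proof uses only the standard facts (A)–(D) of Section 2, and no result of [ES2].

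The ingredients have earlier sources. Solving for an operator from its formal eigenfunction is the dressing method of soliton theory; see [BZ] for its use with planar quasi-invariants. The recursion is the equation of [ABRR], whose solution is studied in [M]. Proposition 3.2 is a form of the resonance relation of [ES2], and the idea of restricting the trace to a submodule is taken from there. Harish-Chandra series satisfy a similar relation [O]. The cyclic argument in Proposition 3.1 is of the kind used in [EK], and the rationality it proves is known [EV, §1.1]. As far as we know, the deduction of the theorem in Section 4 is new.

Section 2 derives the recursion for intertwiners. Section 3 describes the trace function and its residues, and Section 4 constructs the operators. The Appendix treats $\mathfrak{sl}_2$.

## 2. Quantum groups and intertwining operators.

**Notation.** Let $R^+$ be the set of positive roots, $\rho$ their half-sum, $\mathbf Q$ the root lattice and $\mathbf Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. We write $\mu\ge\nu$ for $\mu-\nu\in\mathbf Q_+$. Short roots have $\langle\alpha,\alpha\rangle=2$, so $\langle\mathbf P,\mathbf Q\rangle\subset\mathbb Z$.

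Fix an algebraically closed field $\mathbb K\supset\mathbb C(q)$ containing all powers $q^a$, $a\in\mathbb C$. Highest weights $\lambda$ will range over the torus $\mathbb T=(\mathbb K^\times)^r$ with coordinates $q^{\lambda_1},\dots,q^{\lambda_r}$. We write its group law additively. Ordinary complex weights form a Zariski dense subgroup, and each $q^{\langle\lambda,\eta\rangle}$, $\eta\in\mathbf P$, is a character of $\mathbb T$.

For $\nu\in\mathbf Q_+$ put
$$\gamma_\nu(\lambda)=q^{\langle\nu,\nu\rangle-2\langle\lambda+\rho,\nu\rangle},\qquad\text{so that}\qquad \gamma_{\nu+\mu}(\lambda)=\gamma_\nu(\lambda)\,\gamma_\mu(\lambda-\nu).\tag{2-1}$$
For $\nu>0$ let $H_\nu\subset\mathbb T$ be the hypersurface $\gamma_\nu=1$.

**Lemma 2.1.** *The function $\gamma_\nu-1$ has no multiple factors. If $\mu\ne\nu$, then $H_\mu$ and $H_\nu$ have no common component.*

*Proof.* The first claim holds because $\gamma_\nu$ is a constant times a nontrivial character, in characteristic zero. The components of $H_\nu$ are translates of a subtorus, which determines $\nu$ up to a factor. So a common component forces $a\mu=b\nu$ for some positive integers $a,b$. On that component $1=\gamma_\mu^a\gamma_\nu^{-b}=q^{b\langle\nu,\mu-\nu\rangle}$, whence $\mu=\nu$. $\square$

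Call $\lambda$ *generic* if it lies on no $H_\nu$, and *subgeneric* if it lies on exactly one. Since $\mathbb K$ is uncountable, generic points are dense in $\mathbb T$ and subgeneric points are dense in each $H_\nu$. If $\lambda\in H_\nu$ is subgeneric, then $\lambda-\nu$ is generic by (2-1).

We say that a function *has simple poles* if it is a regular function on $\mathbb T$ divided by a product of distinct factors $\gamma_\nu-1$. The *residue* of such a function $f$ at a subgeneric point $\lambda\in H_\nu$ is
$$\operatorname{Res}f=\big((\gamma_\nu-1)f\big)(\lambda).$$
By Lemma 2.1, $f$ is regular if all its residues vanish.

**Quantum groups.** We use the usual generators $E_i,F_i,K_i^{\pm1}$ of $\mathcal U_q\mathfrak g$. The element $K_i$ acts on vectors of weight $\mu$ by $q^{\langle\mu,\alpha_i\rangle}$, and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$
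Let $\mathcal U^+$ and $\mathcal U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$.

**(A)** (The PBW theorem, [J, Ch. 8].) $\ \sum_\mu\dim\mathcal U^-[-\mu]\,X^{-\mu}=\prod_{\alpha\in R^+}(1-X^{-\alpha})^{-1}$.

**(B)** (The inverse of the quasi-$R$-matrix, [L, Theorem 4.1.2].) There is a formal sum $\Theta=\sum_{\nu\ge0}\Theta_\nu$, with $\Theta_\nu\in\mathcal U^-[-\nu]\otimes\mathcal U^+[\nu]$ and $\Theta_0=1\otimes 1$, such that
$$(E_i\otimes1+K_i^{-1}\otimes E_i)\,\Theta=\Theta\,\Delta(E_i)\quad\text{for all }i.$$

**Verma modules.** We extend scalars to $\mathbb K$ and identify $M_\lambda$ with $\mathcal U^-$ by $fv_\lambda\leftrightarrow f$. The action of $\mathcal U^-$ is then independent of $\lambda$, and that of $E_i$ and $K_i$ is regular in $\lambda$. A vector is *singular* if all $E_i$ kill it.

**(C)** (The irreducibility criterion, [CK].) $M_\lambda$ is irreducible unless
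$$q^{2\langle\lambda+\rho,\alpha\rangle}=q^{n\langle\alpha,\alpha\rangle}\quad\text{for some }\alpha\in R^+,\ n\in\mathbb Z_{>0}.\tag{2-2}$$

Equation (2-2) implies $\lambda\in H_{n\alpha}$. So $M_\lambda$ is irreducible for generic $\lambda$.

**Intertwining operators.** An intertwiner $M_\lambda\to M_\lambda\otimes U$ is given by the image of $v_\lambda$, which may be any singular vector
$$\phi=\sum_{\mu\ge0}\phi_\mu,\qquad\phi_\mu\in M_\lambda[\lambda-\mu]\otimes U[\mu].$$
The next fact underlies the definition of $\psi_\lambda$; see [EK], [ESch].

**(D)** If $M_\lambda$ is irreducible, then for each $u\in U[0]$ there is exactly one such $\phi$ with $\phi_0=v_\lambda\otimes u$.

Indeed, these vectors correspond to weight-preserving $\mathcal U^+$-maps from the restricted dual of $M_\lambda$ to $U$, and this dual is free of rank one over $\mathcal U^+$.

**Proposition 2.2** (the ABRR equation). *For generic $\lambda$, the vector $\phi=\Phi_\lambda^uv_\lambda$ satisfies*
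$$(\gamma_\mu(\lambda)-1)\,\phi_\mu=\sum_{0\le\beta<\mu}\Theta_{\mu-\beta}\,\phi_\beta .\tag{2-3}$$

*Proof.* The equation $\Delta(E_i)\phi=0$ says that, for all $\mu$,
$$(E_i\otimes1)\phi_{\mu+\alpha_i}+q^{\langle\lambda-\mu,\alpha_i\rangle}(1\otimes E_i)\phi_\mu=0.\tag{2-4}$$
By (2-1), $\gamma_{\mu+\alpha_i}=q^{-2\langle\lambda-\mu,\alpha_i\rangle}\gamma_\mu$. Hence $\phi'=\sum\gamma_\mu\phi_\mu$ is killed by $E_i\otimes1+K_i^{-1}\otimes E_i$. By (B), the vector $\Theta^{-1}\phi'$ is singular. It has weight $\lambda$ and leading term $v_\lambda\otimes u$, so it equals $\phi$ by (D). The components of $\phi'=\Theta\phi$ give (2-3). $\square$

For a finite set $S$ of nonzero elements of $\mathbf Q_+$, put
$$e_S(\lambda)=\prod_{\nu\in S}(\gamma_\nu(\lambda)-1)^{-1}.$$

**Corollary 2.3.** *The vector $\Phi_\lambda^uv_\lambda$ is a finite sum $\sum_Se_S(\lambda)\,\phi^S$. The vectors $\phi^S\in\mathcal U^-\otimes U$ have weight zero, are defined over $\mathbb C(q)$, are linear in $u$, and do not depend on $\lambda$.*

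*Proof.* Induction using (2-3) shows that $\phi_\mu$ has this form with $S\subset\{\nu:0<\nu\le\mu\}$. Only finitely many $U[\mu]$ are nonzero. $\square$

## 3. The trace function and its residues.

**Proposition 3.1.** *The trace function is a finite sum*
$$\psi_\lambda=X^\lambda\sum_Se_S(\lambda)\,p_S(X),\tag{3-1}$$
*where the $p_S$ are matrix power series in the $X_i^{-1}$ whose entries lie in $\mathbb C(q,X)$. In particular, the entries of each $A_\mu$ are $\mathbb C(q)$-linear combinations of the $e_S$, and so have simple poles.*

*Proof.* For $\phi\in\mathcal U^-\otimes U$ define $L_\phi:\mathcal U^-\to\mathcal U^-\otimes U$ by $L_\phi(f)=\Delta(f)\phi$. For $\phi$ of weight zero put
$$\tau(\phi)=\sum_{\mu\geq0}X^{-\mu}\operatorname{Tr}\big|_{\mathcal U^-[-\mu]}L_\phi .$$
The map $\tau$ is linear and independent of $\lambda$, and $\psi_\lambda u=X^\lambda\tau(\Phi^u_\lambda v_\lambda)$. By Corollary 2.3, it remains to show that $\tau(\phi)$ is rational for
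$$\phi=F_{i_1}\cdots F_{i_s}\otimes w,\qquad w\in U[\nu],\quad\nu=\alpha_{i_1}+\dots+\alpha_{i_s}.$$

We use induction on $s$. For $s=0$, (A) gives $\tau(1\otimes w)=w\prod_{\alpha\in R^+}(1-X^{-\alpha})^{-1}$. Now let $J$ denote right multiplication by $F_i$ on $\mathcal U^-$. We have
$$L_{gF_i\otimes w}=(J\otimes1)\,L_{g\otimes w},\qquad L_{g\otimes w}\,J=L_{\Delta(F_i)(g\otimes w)}.$$
Since $J$ lowers weights by $\alpha_i$, cyclicity of the trace gives
$$\tau(gF_i\otimes w)=X^{-\alpha_i}\,\tau\big(F_ig\otimes K_i^{-1}w+g\otimes F_iw\big).$$
Applying this $s$ times rotates the word back to itself. Therefore $(1-q^{-\langle\nu,\nu\rangle}X^{-\nu})\,\tau(\phi)$ is a sum of monomials times values of $\tau$ on shorter words, and so is rational. $\square$

We set $A_\mu=0$ for $\mu\notin\mathbf Q_+$.

**Proposition 3.2.** *Let $\lambda\in H_\nu$ be subgeneric. There is $B\in\operatorname{End}U[0]\otimes\mathbb K$ such that, at $\lambda$,*
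$$\operatorname{Res}A_\mu=A_{\mu-\nu}(\lambda-\nu)\,B\qquad\text{for all }\mu.\tag{3-2}$$
*If $B\ne0$, then $c(\lambda+\rho)=c(\lambda+\rho-\nu)$ for every $c\in R(U)$.*

*Proof.* Fix $u$, and let $\sigma=\sum\sigma_\mu$ be the residue at $\lambda$ of the vector $\phi$ of Proposition 2.2. The equations (2-4) have regular coefficients, so $\sigma$ is a singular vector of $M_\lambda\otimes U$. It defines an intertwiner $\Phi':M_\lambda\to M_\lambda\otimes U$, whose trace on $M_\lambda[\lambda-\mu]$ is $(\operatorname{Res}A_\mu)u$.

We have $\sigma_0=0$. For $\mu\neq0,\nu$ we take the residue of (2-3) and divide by $\gamma_\mu(\lambda)-1\ne0$. By induction, $\sigma_\mu=0$ unless $\mu\geq\nu$, and every $\sigma_\mu$ lies in $(\mathcal U^-\otimes\mathcal U^+)\sigma_\nu$. In particular $\sigma_{\nu-\alpha_i}=0$, so (2-4) gives $(E_i\otimes1)\sigma_\nu=0$.

Let $N\subset M_\lambda$ be the submodule generated by all singular vectors of weight $\lambda-\nu$. We have shown that $\sigma\in N\otimes U$. Thus $\Phi'$ maps $M_\lambda$ into $N\otimes U$, and its traces may be computed on $N$. Since $\lambda-\nu$ is generic, $M_{\lambda-\nu}$ is irreducible, and $N$ is a finite direct sum of copies of it. The sum of the diagonal blocks of $\Phi'|_N$ is an intertwiner $M_{\lambda-\nu}\to M_{\lambda-\nu}\otimes U$, linear in $u$. By (D) it equals $\Phi^{Bu}_{\lambda-\nu}$ for a linear map $B$. This proves (3-2).

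Suppose $B\neq0$. Then $\sigma_\nu\neq0$ for some $u$, so $U[\nu]\ne0$ and $M_\lambda$ is reducible. By (C), equation (2-2) holds for some $n,\alpha$, and hence $\lambda\in H_{n\alpha}$. As $\lambda$ is subgeneric, $\nu=n\alpha$, and therefore $n\le k_\alpha$. By (2-2), the point $\lambda'=\lambda+\rho-n\alpha/2$ satisfies $q^{2\langle\lambda',\alpha\rangle}=1$. Evaluating (1-2) at $\lambda'$ gives the last claim. $\square$

## 4. Construction of the difference operators.

Fix $c\in R(U)$. Suppose an operator $D$ acts by $DX^\lambda=\sum_{\mu\ge0}d_\mu(\lambda)X^{\lambda-\mu}$. Then $D\psi_\lambda=c(\lambda+\rho)\psi_\lambda$ means that
$$\sum_{0\le\kappa\le\mu}d_{\mu-\kappa}(\lambda-\kappa)\,A_\kappa(\lambda)=c(\lambda+\rho)\,A_\mu(\lambda)\qquad\text{for all }\mu\geq0.\tag{4-1}$$
Since $A_0=1$, these equations define matrices $d_\mu$ recursively. Their entries are ratios of $q$-polynomials.

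**Lemma 4.1.** *The entries of every $d_\mu$ are $q$-polynomials.*

*Proof.* We have $d_0=c(\lambda+\rho)$. Assume the claim for all indices less than $\mu$. By (4-1) and Proposition 3.1, $d_\mu$ has simple poles. At a subgeneric point $\lambda\in H_\nu$, equations (4-1) and (3-2) give
$$\operatorname{Res}d_\mu=\Big(c(\lambda+\rho)A_{\mu-\nu}(\lambda-\nu)-\sum_{\nu\le\kappa\le\mu}d_{\mu-\kappa}(\lambda-\kappa)A_{\kappa-\nu}(\lambda-\nu)\Big)B .$$
The sum is the left side of (4-1) for the index $\mu-\nu$, evaluated at the generic point $\lambda-\nu$. Hence
$$\operatorname{Res}d_\mu=\big(c(\lambda+\rho)-c(\lambda+\rho-\nu)\big)\,A_{\mu-\nu}(\lambda-\nu)\,B .$$
This is zero by Proposition 3.2, so $d_\mu$ is regular on $\mathbb T$. A regular ratio of $q$-polynomials is a $q$-polynomial, because $\mathbb K[\mathbb T]$ has a basis over the ring of $q$-polynomials that contains $1$. $\square$

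**Lemma 4.2.** *The supports of the entries of all $d_\mu$ lie in the convex hull $\Pi$ of the support of $c$.*

*Proof.* Fix a real linear function $\ell$ on $\mathbb R\otimes\mathbf P$. Define the degree of a $q$-polynomial as the maximum of $\ell$ on its support, and put $\deg(f/g)=\deg f-\deg g$. Then
$$\deg fg=\deg f+\deg g,\qquad \deg(f+g)\le\max(\deg f,\deg g),$$
and shifts of $\lambda$ preserve degrees. The support of $\gamma_\nu-1$ contains $0$, so $\deg e_S\le0$. Thus the entries of every $A_\kappa$ have degree at most $0$. By (4-1) and induction, the entries of $d_\mu$ have degree at most $\deg c$. As $\ell$ is arbitrary, the lemma follows. $\square$

**Proof of Theorem 1.1.** *Existence.* By the two lemmas,
$$d_\mu(\lambda)=\sum_{\eta\in\Pi\cap\mathbf P}d_{\mu,\eta}\,q^{2\langle\lambda,\eta\rangle},$$
where the finite set $\Pi\cap\mathbf P$ does not depend on $\mu$. The operator $T_\eta=\prod_iT_i^{2\langle\alpha_i,\eta\rangle}$ multiplies $X^\lambda$ by $q^{2\langle\lambda,\eta\rangle}$. So by (4-1), the operator
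$$D=\sum_{\eta\in\Pi\cap\mathbf P}a_\eta(X)\,T_\eta,\qquad a_\eta(X)=\sum_{\mu\ge0}d_{\mu,\eta}X^{-\mu},$$
satisfies (1-3).

It remains to replace the series $a_\eta$ by rational functions. Substitute (3-1) into (1-3), divide by $X^\lambda$, and clear the denominators that depend on $\lambda$. Equating the coefficients of the characters of $\mathbb T$ turns (1-3) into a finite system of linear equations over $\mathbb C(q,X)$ for the entries of the $a_\eta$. This system has a solution in an extension field, namely the fraction field of $\mathbb C(q)[[X_1^{-1},\dots,X_r^{-1}]]$. It therefore has a solution in $\mathbb C(q,X)$, and this solution gives $D_c$.

*Uniqueness.* Let $D\in\mathfrak D_q^r(U[0])$ be nonzero. After multiplying $D$ on the left by a polynomial in $X$, we may write it as a finite sum $\sum_{\beta\in\mathbf Q}X^{-\beta}b_\beta(T_1,\dots,T_r)$, where the $b_\beta$ are matrix Laurent polynomials. Choose $\beta$ minimal with $b_\beta\ne0$. The coefficient of $X^{\lambda-\beta}$ in $D\psi_\lambda$ is $b_\beta(q^{\lambda_1},\dots,q^{\lambda_r})$. So $D$ cannot annihilate $\psi_\lambda$ for a dense set of $\lambda$.

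*The homomorphism.* The operators $D_c+D_{c'}$ and $D_cD_{c'}$ satisfy (1-3) for $c+c'$ and $cc'$. By uniqueness, $c\mapsto D_c$ is a homomorphism. It is injective because $\psi_\lambda\neq0$.

*Invariants.* Let $c$ be Weyl group invariant, and let $s_\alpha$ be the reflection in $\alpha$. For $\eta\in\mathbf P$ we have $q^{2\langle s_\alpha\lambda,\eta\rangle}\equiv q^{2\langle\lambda,\eta\rangle}$ modulo $q^{2\langle\lambda,\alpha\rangle}-1$. Hence
$$c(\lambda+n\alpha/2)=c(s_\alpha\lambda-n\alpha/2)\equiv c(\lambda-n\alpha/2),$$
and $c\in R(U)$. The operator attached to $c$ in [EK] satisfies (1-3), so it equals $D_c$. $\square$

**Remark.** The proof shows that $D_c$ involves only shifts $T_\eta$ with $\eta\in\Pi$. It also applies to matrix eigenvalues, as in [ES2, Theorem 4.4]. If $C$ is a matrix $q$-polynomial and the equation is $D\psi_\lambda=\psi_\lambda C(\lambda+\rho)$, the residue in Lemma 4.1 becomes
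$$A_{\mu-\nu}(\lambda-\nu)\big(B\,C(\lambda+\rho)-C(\lambda+\rho-\nu)\,B\big).$$
So $D$ exists whenever the bracket vanishes at all subgeneric points.

## Appendix. Example: $\mathfrak g=\mathfrak{sl}_2$.

Let $U$ be the three-dimensional irreducible module, so that $k_\alpha=1$. Put $X=X^\alpha$ and $z=q^{\langle\lambda+\rho,\alpha\rangle}$. Then $\gamma_\alpha=q^2z^{-2}$ and $\Theta_\alpha=(q-q^{-1})F\otimes E$. Propositions 2.2 and 3.1 give
$$\Phi_\lambda^uv_\lambda=v_\lambda\otimes u+\frac{q-q^{-1}}{q^2z^{-2}-1}\,Fv_\lambda\otimes Eu,$$
$$\psi_\lambda=\frac{X^\lambda}{1-X^{-1}}\left(1+\frac{q^2-q^{-2}}{q^2z^{-2}-1}\cdot\frac{X^{-1}}{1-q^{-2}X^{-1}}\right).$$
Write $c(\lambda+\rho)=f(z)$, where $f$ is a Laurent polynomial. The first two equations (4-1) give
$$d_0=f(z),\qquad d_\alpha=\big(f(z)-f(q^{-2}z)\big)\left(1+\frac{q^2-q^{-2}}{q^2z^{-2}-1}\right).$$
Thus $d_\alpha$ is regular exactly when
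$$f(q)=f(q^{-1})\qquad\text{and}\qquad f(-q)=f(-q^{-1}).$$
Together these two equations are condition (1-2).

Both are necessary. Any operator in $\mathfrak D_q^1(U[0])$ expands as $\sum_{m\ge m_0}X^{-m}b_m(T_1)$ with Laurent polynomials $b_m$. If it satisfies (1-3), comparing coefficients gives $b_m=0$ for $m<0$, then $b_0(q^{\lambda_1})=d_0$ and $b_1(q^{\lambda_1})=d_\alpha$. So $d_\alpha$ must be regular.

Equality on the hyperplane $\langle\lambda,\alpha\rangle=0$ imposes only the first equation. For $f(z)=z^2-(q+q^{-1})z$ we have
$$f(q)=f(q^{-1})=-1,\qquad f(-q^{\pm1})=1+2q^{\pm2}.$$
This $f$ satisfies the hyperplane condition but is not the eigenvalue of any difference operator. The condition must therefore be read as in (1-2).

## References

[ABRR] D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche, *Universal solutions of quantum dynamical Yang–Baxter equations*, Lett. Math. Phys. **44** (1998), 201–214.

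[BZ] I. Burban, A. Zheglov, *Cohen–Macaulay modules over the algebra of planar quasi-invariants and Calogero–Moser systems*, arXiv:1703.01762.

[Ch] O. Chalykh, *Macdonald polynomials and algebraic integrability*, Adv. Math. **166** (2002), 193–259.

[CV] O. Chalykh, A. Veselov, *Commutative rings of partial differential operators and Lie algebras*, Comm. Math. Phys. **126** (1990), 597–611.

[CK] C. De Concini, V. Kac, *Representations of quantum groups at roots of 1*, in: Operator algebras, unitary representations, enveloping algebras, and invariant theory, Birkhäuser, Boston, 1990, 471–506.

[EK] P. Etingof, A. Kirillov Jr., *Macdonald's polynomials and representations of quantum groups*, Math. Res. Lett. **1** (1994), 279–296.

[ESch] P. Etingof, O. Schiffmann, *Lectures on the dynamical Yang–Baxter equations*, arXiv:math/9908064.

[ES1] P. Etingof, K. Styrkas, *Algebraic integrability of Schrödinger operators and representations of Lie algebras*, Compositio Math. **98** (1995), 91–112.

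[ES2] P. Etingof, K. Styrkas, *Algebraic integrability of Macdonald operators and representations of quantum groups*, Compositio Math. **114** (1998), 125–152. Our comments and numbering refer to the March 1996 version, arXiv:q-alg/9603022.

[EV] P. Etingof, A. Varchenko, *Traces of intertwiners for quantum groups and difference equations, I*, Duke Math. J. **104** (2000), 391–432.

[J] J. C. Jantzen, *Lectures on Quantum Groups*, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, Boston, 1993.

[M] A. Mudrov, *R-matrix and inverse Shapovalov form*, arXiv:1412.3384.

[O] E. Opdam, *Lecture Notes on Dunkl Operators for Real and Complex Reflection Groups*, MSJ Memoirs 8, 2000.
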